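\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\BC}{\mathbb C}
\newcommand{\CN}{\mathcal N}
\newcommand{\CF}{\mathcal F}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\codim}{\operatorname{codim}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[prop]{Remark}

\begin{document}

\title[Classification of extremal cycles]{Classification of extremal cycles in $Gr(k,n)$ and in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all irreducible subvarieties of a complex Grassmannian whose homology class is a multiple of a Schubert class. They are built, along a partial flag, from four kinds of pieces: hypersurfaces, incidence loci of projective varieties, loci swept out by a curve of Schubert varieties, and degeneracy loci of a bilinear form. We also solve the same problem for every flag variety of $SL(n)$.
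\end{abstract}

\maketitle

\section{Introduction}

Let $V=\BC^n$ and fix a complete flag $F_\bullet$ in $V$. A word $w=w_1\cdots w_n$ in the letters $0,1$ with $k$ ones defines the Schubert variety
$$\sigma_w=\{\Lambda\in Gr(k,V)\mid \dim(\Lambda\cap F_i)\ge w_1+\cdots+w_i\ \text{ for all } i\}.$$
The parts of the corresponding partition count the zeros to the right of each $1$. We call an irreducible subvariety $Z$ {\it extremal of type} $w$ if $[Z]=r[\sigma_w]$ for some $r\ge1$. These are the subvarieties whose classes lie on an extremal ray of the effective cone. They are also the irreducible integral varieties of the Schur differential systems of Walters \cite{W} and Bryant \cite{B}, who began their classification.

Bryant described the extremal varieties for several types of small dimension or codimension, and Lehmann \cite{L} did so for some types in $Gr(2,n)$. For general $w$, the work so far decides whether there are extremal varieties other than translates of $\sigma_w$. Hong \cite{Ho} proved that there are none for a large class of partitions. Robles and The \cite{RT}, \cite{R} found the exact condition: $w$ contains neither $010$ nor $101$. In the remaining cases every $r$ occurs \cite{CR}. See \cite{C} for $r=1$, and \cite{HM}, \cite{LSY}, \cite{DL} for rigidity in other homogeneous spaces. These results do not say what the extremal varieties of a non-rigid type are.

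In this paper we find all of them. Given subspaces $0=V_0\subset V_1\subset\cdots\subset V_s=V$ and irreducible subvarieties $Z_t\subset Gr(k_t,V_t/V_{t-1})$, define the {\it product} $Z_1\star\cdots\star Z_s$ as the closure of
$$\{\Lambda\mid(\Lambda\cap V_t+V_{t-1})/V_{t-1}\in Z_t\ \text{ for all } t\}.$$
The following varieties are called {\it elementary}. Here $a,d\ge0$, $b,c\ge1$, $m\ge2$, and the type determines $k$ and $n$.

\begin{itemize}
\item[(E0)] The points $Gr(0,1)$ and $Gr(1,1)$, of types $0$ and $1$.
\item[(E1)] Any irreducible hypersurface, of type $0^a101^d$.
\item[(E2)] $\{\Lambda\mid\PP(\Lambda)\cap X\ne\emptyset\}$, of type $0^a10^c1^d$, where $X\subset\PP(V)$ is irreducible of dimension $a$. Dually, $\{\Lambda\mid\PP(\Lambda^\perp)\cap Y\neq\emptyset\}$, of type $0^a1^b01^d$, where $Y\subset\PP(V^*)$ is irreducible of dimension $d$.
\item[(E3)] $\{\Lambda\mid\dim(\Lambda\cap F)\ge b+1\text{ for some }F\in C\}$, of type $0^a1^b010^c1^d$, where $C\subset Gr(a+b+1,V)$ is an irreducible curve.
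\item[(E4)] A component of $\{\Lambda\mid\dim\ker(q|_\Lambda)\ge m\}$, where $q$ is a nondegenerate symmetric form on $V$; or $\{\Lambda\mid\dim\ker(q|_\Lambda)\ge m+1\}$, where $q$ is symplectic and $a,d$ are odd. The type is $0^a(10)^m1^d$.
\end{itemize}

\begin{thmA}
A subvariety of $Gr(k,V)$ is extremal of type $w$ if and only if it is a product $Z_1\star\cdots\star Z_s$ of elementary varieties whose types, written one after another, form the word $w$.
\end{thmA}

Schubert varieties are the products of points (E0). The theorem contains the Schur rigidity results for Grassmannians quoted above. It also gives a converse to the formulas of \cite{JLP} and \cite{HT}: an extremal variety whose partition has three or more distinct nonzero parts is either a nontrivial product or the degeneracy locus of a bilinear form.

On the flag variety of $V$, Schubert varieties $\sigma_\pi$ are indexed by permutations, and we define extremal varieties in the same way. Replacing each subspace $F_i$ by a hypersurface $D_i\subset Gr(n-i,V)$ in the Schubert conditions gives a variety $\sigma_\pi(D)$ (Section 2.1). We call $D=(D_i)$ a {\it generalized flag} if it satisfies two explicit conditions, which replace the inclusions $F_i\subset F_j$ (Definition \ref{gf}).

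\begin{thmB}
The extremal varieties of type $\pi$ in the flag variety of $V$ are exactly the components of maximal dimension of the varieties $\sigma_\pi(D)$, where $D$ is a generalized flag for $\pi$.
\end{thmB}

Taking inverse images, this covers all partial flag varieties of $SL(n)$.

The proof has two parts. First we attach to an extremal variety $Z$ one hypersurface $D_i$ for each essential Schubert condition, and show that these determine $Z$ up to finitely many choices (Section 2). They are analogues of Chow forms \cite{GKZ} and of Chow--Lam forms \cite{PS}. Second, we determine how two neighbouring hypersurfaces can be related. This involves only hook partitions, and the one hard case is $(2,1)$, in codimension three (Section 3). The theorems follow in Section 4. Saturation along $\PP^1$-fibrations and degeneration to Borel-stable cycles are standard tools; see \cite{Br}. Constructions like the product $\star$ appear in \cite{CR} and \cite{CRo}.

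\section{Incidence hypersurfaces}

\subsection{Definition and first properties}

Let $Fl$ be the variety of complete flags $E_\bullet$ in $V$, and choose a basis with $F_i=\langle e_1,\dots,e_i\rangle$. For $\pi\in S_n$ put $E^\pi_j=\langle e_s\mid\pi(s)\le j\rangle$. Then $\sigma_\pi$ is the closure of the orbit of $E^\pi$ under the Borel group fixing $F_\bullet$. Its dimension $\ell(\pi)$ is the number of inversions of $\pi$. Put
$$I(\pi)=\{(s,t)\mid s<t,\ \pi(s)<\pi(t)\},$$
and call $i$ an {\it ascent} if $(i,i+1)\in I(\pi)$.

We identify a subvariety of $Gr(k,V)$ with its inverse image in $Fl$. A word $w$ is then identified with the permutation for which $I(w)=\{(s,t)\mid s<t,\ w_s=1,\ w_t=0\}$. Its ascents are the $i$ with $w_iw_{i+1}=10$, and only these $i$ are needed in the definition of $\sigma_w$. The duality $\Lambda\mapsto\Lambda^\perp$ reverses a word and exchanges its letters. For a permutation $\pi$, let $w^j$ be the word with ones at the positions $s$ such that $\pi(s)\le j$. Then $\sigma_\pi=\{E_\bullet\mid E_j\in\sigma_{w^j}\text{ for all }j\}$.

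Let $Z$ be extremal of type $\pi$ and let $I(\tau)\subset I(\pi)$. Define $Z(\tau)$ to be the closure of $\{gE^\tau\mid g\in GL(V),\ gE^\pi\in Z\}$.

\begin{lem}\label{sat}
$Z(\tau)$ is extremal of type $\tau$, and $Z(\tau)(\upsilon)=Z(\upsilon)$ if $I(\upsilon)\subset I(\tau)$.
\end{lem}

\begin{proof}
Let $p_j$ be the $\PP^1$-fibration which forgets $E_j$. Suppose that the value $j$ precedes $j+1$ in $\pi$, and that $\tau$ is obtained by exchanging them. Then $Z(\tau)=p_j^{-1}p_j(Z)$ and $p_j^*p_{j*}[\sigma_\pi]=[\sigma_\tau]$. Hence $[Z(\tau)]$ is $r[\sigma_\tau]$ divided by the degree of $p_j|_Z$. In general $\tau$ is reached by $\ell(\tau)-\ell(\pi)$ such exchanges, and both assertions follow from the multiplication rule for Bruhat cells.
\end{proof}

If $j+1$ precedes $j$, then $p_{j*}[Z]=0$ and $Z$ is a union of fibers of $p_j$. So an extremal variety whose type is a word does come from a Grassmannian. In particular $Z(w^j)$ is the image of $Z$ in $Gr(j,V)$. If $Z$ has type $w$, and $w'$ is a word with $I(w')\subset I(w)$, the definition gives
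\begin{equation}\label{rel}
Z(w')=\{\Lambda'\mid\dim(\Lambda\cap\Lambda')\ge e\text{ for some }\Lambda\in Z\},\qquad e=\#\{s\mid w_s=w'_s=1\}.
\end{equation}

For an ascent $i$ of $\pi$, the {\it incidence hypersurface} of $Z$ is the irreducible hypersurface
$$D_i(Z)=Z(0^{i-1}101^{n-i-1})\subset Gr(n-i,V).$$
By Lemma \ref{sat}, $D_i(Z(\tau))=D_i(Z)$ for the ascents $i$ of $\tau$. If $Z$ has type $w$, then by \eqref{rel}
\begin{equation}\label{inc}
D_i(Z)=\{\Pi\mid\dim(\Lambda+\Pi)/\Pi<w_1+\cdots+w_i\text{ for some }\Lambda\in Z\}.
\end{equation}

Conversely, let $D=(D_i)$ be a family of hypersurfaces $D_i\subset Gr(n-i,V)$, indexed by the ascents of $\pi$. For $w=w^j$ define
$$\sigma_w(D)=\{\Lambda\mid\dim(\Lambda+\Pi)/\Pi\ge w_1+\cdots+w_i\text{ for all ascents $i$ of $w$ and all }\Pi\notin D_i\},$$
and put $\sigma_\pi(D)=\{E_\bullet\mid E_j\in\sigma_{w^j}(D)\text{ for all }j\}$. If each $D_i$ is the {\it Schubert divisor} $\{\Pi\mid\Pi\cap F_i\ne0\}$, then $\sigma_\pi(D)=\sigma_\pi$.

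\begin{prop}\label{det}
Let the $D_i$ be irreducible. Then $\dim\sigma_\pi(D)\le\ell(\pi)$. The components of dimension $\ell(\pi)$ are exactly the extremal varieties of type $\pi$ with incidence hypersurfaces $D_i$. In particular, a connected subgroup of $GL(V)$ which preserves every $D_i(Z)$ preserves $Z$.
\end{prop}

\begin{proof}
The relation $E_\bullet\in\sigma_\pi(D)$ says that the equation of each $D_i$ vanishes on certain Schubert varieties attached to $E_\bullet$. It is therefore closed in $(E_\bullet,D)$. Let $Y$ be a component of $\sigma_\pi(D)$, and regard $(Y,D)$ as a point of a product of Chow varieties. The closure of its Borel orbit contains a fixed point $(Y^0,D^0)$. Each $D_i^0$ is a multiple of the Schubert divisor of $F_i$, so $Y^0$ is supported in $\sigma_\pi$. Thus $\dim Y\le\ell(\pi)$. If equality holds, then $[Y]=[Y^0]$ is a multiple of $[\sigma_\pi]$, and \eqref{inc} gives $D_i(Y)\subset D_i$. Conversely, \eqref{inc} shows that an extremal variety with incidence hypersurfaces $D_i$ lies in $\sigma_\pi(D)$.
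\end{proof}

\subsection{Vertex and span}

Let $D\subset Gr(n-i,V)$ be an irreducible hypersurface. Its equation is a polynomial in a basis $v_1,\dots,v_{n-i}$ of $\Pi$. The {\it vertex} $N(D)$ is the subspace of those $x\in V$ such that this polynomial depends only on the classes of the $v_s$ modulo $x$. Equivalently, $D$ is stable under all transvections $1+x\otimes\varphi$ with $\varphi(x)=0$. The {\it span} $M(D)\subset V$ is the annihilator of the vertex of $D$, regarded in $Gr(i,V^*)$. Both are determined by the connected stabilizer of $D$ in $GL(V)$.

We call $D$ a {\it Chow hypersurface} if $D=\Ch(X)=\{\Pi\mid\PP(\Pi)\cap X\neq\emptyset\}$, where $X\subset\PP(V)$ is irreducible of dimension $i-1$. It is {\it dual Chow} if it is a Chow hypersurface in $Gr(i,V^*)$. Projection from $\Lambda$ shows that if $\dim\Lambda\le n-i$ and all $\Pi\supset\Lambda$ lie in $\Ch(X)$, then $\PP(\Lambda)$ meets $X$. In particular $\Ch(X)$ determines $X$. The span of $\Ch(X)$ is contained in the linear span of $X$.

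For $F\subset V$, let $U_F$ be the group $1+\operatorname{Hom}(V/F,F)$.

\begin{lem}\label{vs}
Write $N=N(D)$ and $M=M(D)$.

(1) $N\subset M$ and $\dim N\le i\le\dim M$. If either inequality is an equality, then $D$ is the Schubert divisor of $N=M$. Otherwise $D$ is the pull-back of an irreducible hypersurface of $Gr(\dim M-i,M/N)$ under $\Pi\mapsto(\Pi\cap M+N)/N$.

(2) If $F\subset N$ or $F\supset M$, then $U_F$ preserves $D$.

(3) If $D$ is both Chow and dual Chow, then it is a Schubert divisor.
\end{lem}

\begin{proof}
Suppose that $x\in N$, $\varphi\in M^\perp$ and $\varphi(x)=1$. Then $1+t\,x\otimes\varphi$ fixes the equation of $D$ both as a function of vectors and as a function of covectors. These two actions differ by a nonzero power of the determinant, a contradiction. So $N\subset M$. The equation is a nonzero function of $n-i$ vectors of $V/N$ which vanishes on dependent vectors, so $\dim N\le i$. In case of equality it is a power of the determinant of $V/N$. The rest of (1) follows by duality and from the definitions. Part (2) holds because $U_F$ is generated by the $1+x\otimes\varphi$ with $x\in F$ and $\varphi\in F^\perp$.

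For (3), let $D$ be the Chow hypersurface of $X\subset\PP(V)$ and also of $Y\subset\PP(V^*)$. For $\varphi\in Y$, every $\Pi\subset\ker\varphi$ meets $X$. This is impossible if $\dim(X\cap\PP(\ker\varphi))\le i-2$. Hence $X$ and $Y$ are orthogonal. Their cones have dimensions $i$ and $n-i$, so both are linear.
\end{proof}

\subsection{Products and elementary varieties}

The product $\star$ is associative, so it is enough to consider two factors, in $F$ and $V/F$.

\begin{lem}\label{prod}
(1) If $Z_1,Z_2$ are extremal of types $u,v$, then $Z_1\star Z_2$ is extremal of type $uv$, and the multiplicities $r$ multiply.

(2) Every extremal variety stable under $U_F$ is such a product.

(3) For an ascent $i$ of $uv$, the hypersurface $D_i(Z_1\star Z_2)$ is the pull-back of $D_i(Z_1)$ if $i<\dim F$, the Schubert divisor of $F$ if $i=\dim F$, and the pull-back of $D_{i-\dim F}(Z_2)$ if $i>\dim F$.
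\end{lem}

\begin{proof}
For an irreducible $Y\subset Gr(k_1,F)\times Gr(k_2,V/F)$, let $Y^\star$ be the closure of the set of $\Lambda$ whose graded pieces give a point of $Y$. The triples $\Lambda_1\subset\Lambda\subset\Lambda_2$ with $(\Lambda_1,\Lambda_2/F)\in Y$ form a Grassmann bundle over $Y$, which maps birationally onto $Y^\star$. So $[Y]\mapsto[Y^\star]$ is given by a linear map, and this map sends $[\sigma_u\times\sigma_v]$ to $[\sigma_{uv}]$. This proves (1).

An irreducible $U_F$-stable variety has the form $Y^\star$, because $U_F$ is transitive on the subspaces with given graded pieces. If it is extremal, then $[Y]=r[\sigma_u\times\sigma_v]$ for some $u,v$. Intersecting with powers of the two hyperplane classes, we see that the projections of $Y$ have dimensions $\dim\sigma_u$ and $\dim\sigma_v$. So $Y$ is the product of its projections, which proves (2).

Let $i<\dim F$, and let $\Pi$ satisfy $\Pi+F=V$ and $\Pi\cap F\in D_i(Z_1)$. Choose $\Lambda_1\in Z_1$ as in \eqref{inc}, and add to it a lift of a member of $Z_2$ to $\Pi$. This shows that $\Pi\in D_i(Z_1\star Z_2)$, and irreducibility gives (3) in this case. The case $i>\dim F$ is dual, and the case $i=\dim F$ follows directly from \eqref{inc}.
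\end{proof}

\begin{lem}\label{elem}
Elementary varieties are extremal of the stated types.
\end{lem}

\begin{proof}
This is clear for (E0) and (E1). The variety $X$ in (E2) is extremal of type $0^a10^{c+d}$, and the curve $C$ in (E3) is extremal of type $1^{a+b}010^{c+d}$. By \eqref{rel}, the varieties (E2) and (E3) are $X(w)$ and $C(w)$, or duals of the former. The loci in (E4) have the expected codimension $m(m+1)/2$. By \cite{JLP} and \cite{HT}, their class is the Schubert class of the partition $(m,m-1,\dots,1)$, multiplied by $2^m$ in the symmetric case.
\end{proof}

By Witt's theorem, the varieties (E4), together with a hypersurface and the whole Grassmannian, are the only orbit closures of $SO(q)$ or $Sp(q)$. The locus in (E4) is irreducible unless $a=d=0$.

\section{Extremal varieties of hook type}

\subsection{Nested and linked hypersurfaces}

By a {\it form} we mean subspaces $N\subsetneq M\subset V$ together with a symplectic form $q$ on $M/N$, or a nondegenerate symmetric form $q$ of rank at least $3$. Let $K$ be the identity component of the group preserving $N$, $M$ and the line $\BC q$. A {\it discriminant} of the form is a hypersurface obtained by pulling back the locus of $q$-degenerate subspaces in a Grassmannian of $M/N$.

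\begin{lem}\label{disc}
A $K$-stable irreducible hypersurface $D\subset Gr(n-i,V)$ is a Schubert divisor or a discriminant. A discriminant has vertex $N$, span $M$ and connected stabilizer $K$. It is Chow only if $i=\dim M-1$, and dual Chow only if $i=\dim N+1$.
\end{lem}

\begin{proof}
The transvections contained in $K$ show that $N\subset N(D)\subset M(D)\subset M$. These subspaces are $K$-stable and $M/N$ is an irreducible $K$-module. So either $D$ is a Schubert divisor, or $N(D)=N$ and $M(D)=M$. In the second case $D$ is a discriminant, by Lemma \ref{vs} and Witt's theorem. Its connected stabilizer is $K$, because $\mathfrak{so}(q)$ and $\mathfrak{sp}(q)$ are maximal subalgebras of $\mathfrak{sl}(M/N)$. Finally, the only possible nonlinear $K$-stable irreducible subvariety of $\PP(V)$ is the quadric $\{q=0\}\subset\PP(M)$, and dually.
\end{proof}

\begin{defn}
Let $D\subset Gr(n-i,V)$ and $D'\subset Gr(n-j,V)$ be irreducible hypersurfaces with $i<j$. The pair $(D,D')$ is {\it nested} if $M(D)\subset N(D')$. It is {\it linked} if $j=i+2$, neither hypersurface is a Schubert divisor, and one of the following holds.
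\begin{itemize}
\item ({\it By a form.}) $D$ and $D'$ are discriminants of the same form.
\item ({\it By a curve.}) There is an irreducible curve $C\subset Gr(i+1,V)$ such that
$$D=\bigcup_{F\in C}\{\Pi\mid\Pi+F\neq V\},\qquad D'=\bigcup_{F\in C}\{\Pi\mid\Pi\cap F\ne0\}.$$
\end{itemize}
\end{defn}

In the last case $D$ and $D'$ are the incidence hypersurfaces of $C$. Moreover $D$ is dual Chow, and $D'$ is the Chow hypersurface of the scroll $\bigcup_{F\in C}\PP(F)$. We will use the following fact twice.

\smallskip
$(*)$ {\it An irreducible projective variety which contains a two-dimensional family of linear subspaces of codimension one is linear.}
\smallskip

Indeed, infinitely many of these subspaces pass through a general point, so the variety is a cone with that point as vertex.

\begin{lem}\label{chain}
If $(D,D')$ is linked, then $D$ and $D'$ have the same vertex and the same span, $D$ is not Chow, and $D'$ is not dual Chow. Suppose that all consecutive pairs in $D_i,D_{i+2},\dots,D_j$ are linked. Then either all these hypersurfaces are discriminants of one form, or $j=i+2$ and the pair is linked by a curve.
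\end{lem}

\begin{proof}
We first show that $D$ and $D'$ have the same connected stabilizer. For a form this is Lemma \ref{disc}. For a curve, the scroll is not linear, since $D'$ is not a Schubert divisor. By $(*)$, the connected stabilizer of $D'$ preserves $C$, and hence $D$. The converse is dual. So the vertices and spans agree. The assertions on Chow hypersurfaces follow from Lemmas \ref{disc} and \ref{vs}(3).

If one link of a chain comes from a form, every member is $K$-stable and hence a discriminant. Two consecutive links by curves are impossible, since the middle hypersurface would be both Chow and dual Chow.
\end{proof}

The rest of this section proves the following result. For $b,c\ge1$ and $j=i+b+c$, the {\it hook} $h=0^{i-1}10^b1^c01^{n-j-1}$ has ascents $i$ and $j$. It has $k=n-i-b=n-j+c$ ones and codimension $b+c+1$. For $Z$ of type $h$, the hypersurface $D_i(Z)$ consists of the $\Pi$ which contain a member of $Z$, and $D_j(Z)$ consists of the $\Pi$ which are contained in one.

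\begin{prop}\label{hook}
Let $Z$ be extremal of type $h$. Then the pair $(D_i(Z),D_j(Z))$ is nested, or linked by a form, or linked by a curve $C$ such that $Z=\{\Lambda\mid\dim(\Lambda\cap F)\ge2\text{ for some }F\in C\}$.
\end{prop}

\subsection{Conormal spaces and Chow hypersurfaces}

Identify the cotangent space of $Gr(k,V)$ at $\Lambda$ with $\Lambda\otimes\Lambda^\perp\subset\operatorname{End}(V)$. Let $\CN$ be the conormal space of an irreducible subvariety $Z$ at a general point $\Lambda$. Write $\hat T_xX\subset V$ for the affine tangent space of $X\subset\PP(V)$. We need three observations.

\smallskip
(a) Suppose that the $(k+1)$-planes containing members of $Z$ form a hypersurface $D^+$. For general $v$, the conormal line of $D^+$ at $\Lambda+\BC v$ lies in $\CN$ and kills $v$. Indeed, in the variety of flags $\Lambda\subset\Pi$, the inverse image of $Z$ lies in that of $D^+$. The dual statement holds for hyperplanes of $\Lambda$.

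\smallskip
(b) Suppose that an irreducible family of triples $(\Lambda,[x],[\varphi])$ with $x\otimes\varphi\in\CN$ dominates $Z$, and let $X$ be the closure of the set of points $[x]$. Then $\varphi$ annihilates $\hat T_xX$ for a general member. Indeed, a tangent vector to the family gives $\eta\in T_\Lambda Z$ with $\dot x\equiv\eta(x)$ modulo $\Lambda$, so $\varphi(\dot x)=0$.

\smallskip
(c) Suppose that $\CN\supset x\otimes B$ with $\dim B=2$, and let $e$ be the codimension of the resulting variety $X$. Consider all triples $(x,B,\Lambda)$ with $x$ a smooth point of $X$, $B\subset(\hat T_xX)^\perp$ and $x\in\Lambda\subset B^\perp$. They form an irreducible variety of dimension
$$(n-1-e)+2(e-2)+(k-1)(n-k-2)=k(n-k)-(k+3-e).$$
By (b), $\codim Z\ge k+3-e$, and in case of equality $Z$ contains all these $\Lambda$. In the situation of (a), every member of $D^+$ meets $X$. Hence $e\le k+1$, and $D^+=\Ch(X)$ if $e=k+1$.
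\smallskip

The next lemma amounts to Bryant's description of the extremal varieties of codimension two \cite{B}.

\begin{lem}\label{chow}
Let $Z$ be extremal of type $\pi$ and let $i$ be an ascent. If $\pi(i)<\pi(i+2)$, then $D_i(Z)$ is Chow. If $\pi(i-1)<\pi(i+1)$, then it is dual Chow.
\end{lem}

\begin{proof}
By duality and Lemma \ref{sat}, we may assume that $Z$ has type $0^{i-1}1001^{n-i-2}$. Then $\dim\CN=2$ and $D_i(Z)=D^+$. By (a), the maps $\CN\to\Lambda$, $\xi\mapsto\xi v$, form a linear space of maps of rank at most one. They have no common kernel, so they have a common image, and $\CN=x\otimes B$. Now (c) gives $e=k+1$.
\end{proof}

\begin{lem}\label{nest}
Let $Z$ be extremal of type $h$. If $D_i(Z)$ is Chow or $D_j(Z)$ is dual Chow, then the pair is nested.
\end{lem}

\begin{proof}
If $Y\subsetneq Gr(p,W)$ is irreducible, then the hyperplanes of its members form a variety of strictly smaller codimension. Otherwise $Y$ would contain every $p$-plane meeting one of its members in a hyperplane, and so would be the whole Grassmannian.

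By duality, assume that $D_i(Z)=\Ch(X)$. Every $\Lambda\in Z$ meets $X$. Take a component of $\{(x,\Lambda)\mid x\in X\cap\PP(\Lambda),\ \Lambda\in Z\}$ which dominates $Z$. It dominates $X$, because $D_i(Z)$ is a hypersurface. Since $\dim X=i-1$ and $n-k=i+b$, its fiber over a general $x$ has codimension at most $c$ in $Gr(k-1,V/x)$. Passing to hyperplanes $c-1$ times gives a subvariety of $Gr(k-c,V/x)$ of codimension at most one. Its pull-back to $Gr(k-c,V)$ lies in the irreducible hypersurface $D_j(Z)$, so the two are equal. Hence $x\in N(D_j(Z))$. Thus $N(D_j(Z))$ contains the span of $X$, which contains $M(D_i(Z))$.
\end{proof}

Lemmas \ref{chow} and \ref{nest} prove Proposition \ref{hook} when $b\ge2$ or $c\ge2$.

\subsection{Two lemmas for the symplectic case}

\begin{lem}\label{lines}
Let $D\subset Gr(p,V)$ be an irreducible hypersurface, where $2\le p\le n-2$. If $D$ contains every line of the Grassmannian which is tangent to it at a general point, then $D$ is a hyperplane section.
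\end{lem}

\begin{proof}
The lines are parameterized by the simply connected flag variety $Fl(p-1,p+1;V)$. Let $\Delta$ be the set of lines which do not meet $D$ in exactly $\deg D$ points. Over the complement of $\Delta$, the intersection points form a connected unramified covering. Its monodromy group is generated by conjugates of small loops around the divisorial components of $\Delta$.

Each such component has positive degree on one of the two Schubert curves of the flag variety. These curves are pencils of lines in a plane of $Gr(p,V)$. By Kleiman's theorem, the component meets a general pencil of that kind transversally, at general points. A general plane meets $D$ in a reduced curve which contains its general tangent lines, and so is a union of lines. The covering is therefore trivial over a general pencil. Thus all the loops act trivially, and $\deg D=1$.
\end{proof}

\begin{lem}\label{spin}
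Let $f\in\wedge^pV^*$ and $g\in\wedge^{p+2}V^*$ be nonzero, where $p\ge1$. Suppose that
$$\beta(f,g)(L):=\iota_Lf\wedge\iota_Lg=0$$
for all decomposable $L\in\wedge^{p-1}V$. Then the lines $\BC f$ and $\BC g$ are fixed by the group $K$ of a symplectic form.
\end{lem}

\begin{proof}
We use pure spinors \cite{Ch}. They are the nonzero multiples of the elements $\theta_1\wedge\cdots\wedge\theta_t\wedge\exp\omega$ of $\wedge V^*$, where the $\theta_s$ are $1$-forms and $\omega$ is a $2$-form. They are preserved by the spin group of $V\oplus V^*$, and a contraction of a pure spinor by a vector is pure or zero. The components of degrees $1$ and $3$ of a pure spinor have zero wedge product. Hence $\beta(\psi_p,\psi_{p+2})=0$ for the components of any pure spinor $\psi$. It suffices to show that $(f,g)=(\psi_p,\psi_{p+2})$ after scaling, since we can then take $M=\bigcap\ker\theta_s$ and $N=\ker(\omega|_M)$.

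Put $A=\{1,\dots,p\}$ and $P=\{p+1,p+2\}$. Choose a basis $(e_s)$ with dual basis $(y_s)$, and scale $f$ and $g$, so that $y_A$ has coefficient $1$ in $f$ and $y_{A\cup P}$ has coefficient $1$ in $g$. Call a monomial $y_I$ of degree $p$ {\it free} if $I\subset A\cup P$ or $|I\setminus A|=1$. Call $y_J$ of degree $p+2$ free if $J\supset A$.

Let $u$ be a quadratic element in the anticommuting operators $\iota_{e_s}$ $(s\in A)$ and $y_t\wedge{}$ $(t\notin A)$. Then $\psi=\exp(u)y_A$ is pure. Its coefficients at the sets which differ from $A$ in two elements are the coefficients of $u$, up to sign. For $s,s'\in A$, its coefficient at $(A\setminus\{s,s'\})\cup P$ is $\pm u_{ss'}u_P$ plus terms which involve only the $u_{st}$ with $s\in A$, $t\in P$. So we can choose $u$, with $u_P=\pm1$, such that $(\psi_p,\psi_{p+2})$ and $(f,g)$ have the same free coefficients.

Suppose that these two pairs are different. Give $y_I$ the weight $|A\setminus I|+|I\setminus(A\cup P)|$. Up to a constant, this grading is given by a one-parameter subgroup. In degrees $p$ and $p+2$, only $y_A$ and $y_{A\cup P}$ have weight zero. So the part $(f',g')$ of lowest weight in the difference satisfies
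$$\beta(f',y_{A\cup P})+\beta(y_A,g')=0,$$
and it involves no free monomial.

If $I\not\subset J$, then $\beta(y_I,y_J)\ne0$. To see this, take $s\in I\setminus J$ and a general $L\subset\ker y_s$. Then $\iota_Ly_I$ is a nonzero multiple of $y_s$, while $\iota_Ly_J$ is nonzero and does not involve $y_s$. Thus every monomial of $f'$ and $g'$ contributes a nonzero term to the relation. Comparing weights for the diagonal torus, these terms must cancel in pairs $\beta(y_I,y_{A\cup P})$, $\beta(y_A,y_{I\cup P})$, where $I\cap P=\emptyset$ and $|A\setminus I|\ge2$. Take distinct $s,s'\in A\setminus I$, and let $L$ be general among the $(p-1)$-planes in $\ker y_s$ containing $e_{s'}+e_{p+1}$. The first term vanishes at $L$ and the second does not, a contradiction.
\end{proof}

\subsection{The partition $(2,1)$}

We quote two classical results.

\smallskip
{\it Spaces of rank two} (\cite{A}, \cite[Theorem 1.1]{EH}). Consider a linear space of maps $U\to W$, all of rank at most $2$. Either all of them send a fixed subspace of codimension $t$ into a fixed subspace of dimension $2-t$, for some $t\in\{0,1,2\}$, or the space is that of all skew-symmetric $3\times3$ matrices, bordered by zeros in suitable bases.

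\smallskip
{\it Segre's theorem} (\cite{S}, \cite{Ro}). Let $X$ be a nonlinear irreducible projective variety of dimension $\delta$, covered by an irreducible family $\CF$ of lines. Then $\dim\CF\le2\delta-3$. If equality holds, then $X$ is a quadric hypersurface in its span, or a one-parameter family of $(\delta-1)$-planes.
\smallskip

In the last case we may choose these planes so that they contain the lines of $\CF$. Indeed, the lines of $\CF$ through a general point $x$ form a hypersurface in $\PP(T_xX)$ on which the second fundamental form vanishes. This form is nonzero and vanishes on a hyperplane, so the hypersurface is a union of hyperplanes. The resulting $(\delta-1)$-planes depend on only one parameter, because $\dim\CF=2\delta-3$.

\begin{proof}[Proof of Proposition \ref{hook} for $b=c=1$]
Now $Z$ has codimension $3$ and $k=n-i-1$. Write $D^+=D_i(Z)\subset Gr(k+1,V)$ and $D^-=D_{i+2}(Z)\subset Gr(k-1,V)$. By Lemmas \ref{nest} and \ref{disc}, it suffices to prove one of the following:
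\begin{itemize}
\item[(i)] $D^+$ is Chow or $D^-$ is dual Chow;
\item[(ii)] $D^+$ and $D^-$ are stable under the group $K$ of a form;
\item[(iii)] $Z=\bigcup_{F\in C}\{\Lambda\mid\dim(\Lambda\cap F)\ge2\}$ for an irreducible curve $C\subset Gr(n-k,V)$.
\end{itemize}
Note that (i) holds if $D^+$ or $D^-$ is a Schubert divisor. Here we use that $Z$ and $C$ have the same incidence hypersurfaces in case (iii).

For a subspace $F$ put $\Sigma(F)=\{\Lambda\mid\dim(\Lambda\cap F)\ge2,\ \codim(\Lambda+F)\ge2\}$. This has codimension at least $4$, with equality only if $\dim F=n-k$. So $Z$ does not lie in a single $\Sigma(F)$. If $Z$ lies in the union of an irreducible one-parameter family of them, then (iii) holds.

By (a), the maps $\xi\mapsto\xi v$ from $\CN$ to $\Lambda$ have rank at most $2$, and they have no common kernel. The same is true for the transposed maps from $\CN$ to $\Lambda^\perp$. Apply the theorem on spaces of rank two to both families. A degenerate hyperplane in a space $A\otimes B$ of $2\times2$ matrices contains a subspace $x\otimes B$. So, up to duality, one of three cases holds at the general point of $Z$.

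\medskip
{\bf Case 1.} $\CN\supset x\otimes B$ with $\dim B=2$.

By (c), $e=k+1$ or $e=k$. In the first case (i) holds. If $e=k$, then $\dim\hat T_xX=n-k$, and $Z$ is the closure of the set of all $\Lambda\ni x$ with $\dim(\Lambda\cap\hat T_xX)\ge2$. Let $C\subset Gr(n-k,V)$ be the image of the Gauss map of $X$. Then $Z\subset\bigcup_{F\in C}\Sigma(F)$, so $\dim C\ge1$, and (iii) holds if $\dim C=1$.

Suppose that $\dim C\ge2$, and put $Y=\bigcup_{F\in C}\PP(F)$. Every $(k-1)$-plane which meets a tangent space of $X$ lies in a member of $Z$. So $D^-$ contains all $(k-1)$-planes meeting $Y$. This forces $\dim Y=n-k$ and $D^-=\Ch(Y)$. By $(*)$, $Y$ is linear, and (i) holds.

\medskip
{\bf Case 2.} $\CN$ is a nondegenerate hyperplane in $A\otimes B$, where $\dim A=\dim B=2$.

There is an isomorphism $x\mapsto\varphi_x$ from $\PP(A)$ to $\PP(B)$ with $x\otimes\varphi_x\in\CN$. Let $\CF$ be the closure of the family of lines $\PP(A)$. It sweeps out a variety $X$, of dimension $\delta$ say. By (b), $\varphi_x$ is conormal to $X$ at $x$.

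Let $J$ be the variety of all tuples $(A,x_1,x_2,\varphi_1,\varphi_2,\Lambda)$ of the following kind: $\PP(A)\in\CF$; the $x_t\in\PP(A)$ are smooth points of $X$; the $\varphi_t\in\PP((\hat T_{x_t}X)^\perp)$ are distinct; and $A\subset\Lambda\subset\ker\varphi_1\cap\ker\varphi_2$. Then $J$ is irreducible and
$$\dim J=\dim\CF+2+2(n-\delta-2)+(k-2)(n-k-2).$$
The tuples which come from $Z$ form a subvariety of dimension $k(n-k)-1$. Hence $\dim\CF\ge2\delta-3$, and in case of equality $Z$ is the closure of the image of $J$.

If $\PP(A)\subset\PP(F)\subset X$, then $B\subset F^\perp$, and so $\Lambda\in\Sigma(F)$. Therefore $X$ is not linear, and Segre's theorem gives $\dim\CF=2\delta-3$. If the lines of $\CF$ lie in a one-parameter family of linear subspaces of $X$, we get (iii). Otherwise $X$ is a quadric. Its connected stabilizer is the group $K$ of a symmetric form. This group preserves $\CF$, because $\dim\CF$ is maximal. So it preserves $J$ and $Z$, and (ii) holds.

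\medskip
{\bf Case 3.} $\CN$ is spanned by the $x_s\otimes\varphi_t-x_t\otimes\varphi_s$, where $x_1,x_2,x_3\in\Lambda$ are independent and $\varphi_1,\varphi_2,\varphi_3\in\Lambda^\perp$ are independent.

Here $k\ge3$ and $n-k\ge3$. Take general subspaces $L\subset\Pi\subset\Lambda$ of dimensions $k-2$ and $k-1$. Then $\Pi$ is general in $D^-$, and $L$ is general in $Gr(k-2,V)$ by the first paragraph of the proof of Lemma \ref{nest}. Let $Z'\subset Gr(2,V/L)$ be the component through $\Lambda$ of the set of members of $Z$ containing $L$. Let $Y\subset\PP(V/L)$ be the component through $\Pi$ of the set of members of $D^-$ containing $L$. By generic smoothness, $Y$ is a hypersurface, of dimension $\delta=n-k$. It is swept out by the lines of $Z'$, and $\dim Z'=2\delta-3$. Moreover the conormal spaces of $Z'$ and $Y$ are the reductions modulo $L$ of those of $Z$ and $D^-$.

Change the two bases so that $x_3\in L$. The conormal space of $Z'$ is then spanned by
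$$x_1\otimes\varphi_3,\qquad x_2\otimes\varphi_3,\qquad x_1\otimes\varphi_2-x_2\otimes\varphi_1.$$
By (a), the tangent hyperplane of $Y$ at $\Pi$ is $\ker\varphi_3$, which does not depend on $\Pi$. So the lines of $Z'$ lie in fibers of the Gauss map of $Y$. The general fiber is a linear space \cite{GH}. If the Gauss image has dimension $\gamma\ge1$, the lines in these fibers depend on $2\delta-2-\gamma$ parameters. So $\gamma=1$, and $Z'$ contains all lines of a linear space of codimension two through $\PP(\Lambda/L)$. The conormal space of $Z'$ then involves only two covectors, a contradiction. Hence $Y=\PP(H)$ is a hyperplane.

The conormal vector $\xi$ of $D^-$ at $\Pi$ has rank $2$. The lines tangent to $D^-$ at $\Pi$ are given by the pairs $(\lambda,v)\in\PP(\Pi^*)\times\PP(V/\Pi)$ with $\lambda(\xi v)=0$, so they form an irreducible family. We have just seen that they lie in $D^-$ when $L=\ker\lambda$ is general. By Lemma \ref{lines}, $D^-$ is defined by some $f\in\wedge^{k-1}V^*$. Dually, $D^+$ is defined by some $g\in\wedge^{k+1}V^*$.

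Now $H=\ker\iota_Lf$, and $Z'$ is a hypersurface in $Gr(2,H)$. For every $v\in H$ the $2$-form $\iota_v\iota_Lg|_H$ vanishes on $Z'$, so all these $2$-forms are proportional. A nonzero $3$-form has at least three independent contractions. Hence $\iota_Lg|_H=0$, that is, $\iota_Lf\wedge\iota_Lg=0$. Lemma \ref{spin} gives (ii).
\end{proof}

\section{The classification}

\subsection{Grassmannians}

\begin{proof}[Proof of Theorem A]
Products of elementary varieties are extremal by Lemmas \ref{prod} and \ref{elem}. For the converse, by induction on $n$ it suffices to consider an extremal variety $Z$ of type $w$, with $n\ge2$, which is not a nontrivial product. Then $w$ has an ascent, since the whole Grassmannian is a product. Write $D_i=D_i(Z)$, $N_i=N(D_i)$ and $M_i=M(D_i)$.

If $i<j$ are consecutive ascents, then $w_i\cdots w_{j+1}=10^b1^c0$, so $I(w)$ contains $I(h)$ for a hook $h$ with ascents $i,j$. By Proposition \ref{hook}, applied to $Z(h)$, the pair $(D_i,D_j)$ is nested or linked. By Lemma \ref{chain}, any two ascents $i<j$ therefore satisfy $M_i\subset N_j$ or $(N_i,M_i)=(N_j,M_j)$.

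Let $F$ be one of the subspaces $N_i,M_i$. For every ascent $j$ we have $F\subset N_j$ or $F\supset M_j$. By Lemma \ref{vs}(2) and Proposition \ref{det}, $U_F$ preserves $Z$. By Lemma \ref{prod}, $F$ is $0$ or $V$. Hence $N_i=0$ and $M_i=V$ for all $i$. So no $D_i$ is a Schubert divisor, and all consecutive pairs are linked. Lemma \ref{chain} leaves three cases.

\medskip
{\bf Case 1.} There is one ascent, so $w=0^a1^b0^c1^d$.

By Lemmas \ref{chow} and \ref{vs}(3), $b=1$ or $c=1$. If both hold, $Z$ is of kind (E1). If $c\ge2$, then $D_i=\Ch(X)$ and every member of $Z$ meets $X$. Comparing dimensions, $Z$ is of kind (E2). The case $b\ge2$ is dual. In each case $Z$ is determined by $w$ and $D_i$.

\medskip
{\bf Case 2.} There are at least two ascents, and the $D_i$ are discriminants of one form on $V$.

By Proposition \ref{det}, $Z$ is stable under $SO(q)$ or $Sp(q)$. These groups have finitely many orbits, so $Z$ is of kind (E4).

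\medskip
{\bf Case 3.} There are two ascents, and the pair is not linked by a form.

Here $w=0^a1^b010^c1^d$. By Proposition \ref{hook}, there is a curve $C\subset Gr(a+b+1,V)$ such that every member of $Z(h)$ meets some $F\in C$ in dimension at least $2$. Fix $\Lambda\in Z$. Let $\Omega$ be the variety of pairs $(S,\Lambda')$ with $S\subset\Lambda\cap\Lambda'$, $\dim S=d+2$ and $\dim\Lambda'=c+d+1$. By \eqref{rel}, all these $\Lambda'$ lie in $Z(h)$.

Suppose that $\dim(\Lambda\cap F)=t\le b$. We claim that the condition $\dim(\Lambda'\cap F)\ge2$ has codimension at least $2$ in $\Omega$. The condition $\dim(S\cap F)=s$ has codimension $s(s+b-1-t)$, which is at least $2$ if $s\ge2$. If $s\le1$, then $\Lambda'/S$ has to meet $(F+S)/S$ in dimension at least $2-s$, which has codimension $2(2-s)$ or is impossible. This proves the claim.

So a curve of such subspaces $F$ cannot account for all of $\Omega$. Hence $\dim(\Lambda\cap F)\ge b+1$ for some $F\in C$. Comparing dimensions, $Z$ is of kind (E3).
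\end{proof}

\subsection{Flag varieties}

\begin{defn}\label{gf}
A {\it generalized flag} for $\pi$ is a family of irreducible hypersurfaces $D_i\subset Gr(n-i,V)$, indexed by the ascents of $\pi$, with the following properties.
\begin{itemize}
\item[(F1)] $D_i$ is Chow if $\pi(i)<\pi(i+2)$, and dual Chow if $\pi(i-1)<\pi(i+1)$.
\item[(F2)] Let $i<j$ be ascents with $\pi(i)<\pi(j+1)$. Then either $(D_i,D_j)$ is nested, or $i,i+2,\dots,j$ are ascents and all consecutive pairs in $D_i,D_{i+2},\dots,D_j$ are linked.
\end{itemize}
\end{defn}

Theorem B follows from Proposition \ref{det} and the next two propositions.

\begin{prop}
The incidence hypersurfaces of an extremal variety $Z$ of type $\pi$ form a generalized flag.
\end{prop}

\begin{proof}
Lemma \ref{chow} gives (F1). For ascents $i<j$, write $i\prec j$ if $\pi(i)<\pi(j+1)$. If $i\prec s\prec j$, then (F2) for $(i,s)$ and $(s,j)$ implies (F2) for $(i,j)$, by Lemma \ref{chain}. So assume that $i\prec j$ and that there is no such $s$.

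Suppose that $j\ge i+2$. Choose $b$ maximal with $i+b<j$ and $\pi(i+1),\dots,\pi(i+b)>\pi(i)$. We claim that $\pi(t)<\pi(j+1)$ for $i+b<t\le j$. This is clear if $i+b+1=j$. Otherwise $\pi(i+b+1)<\pi(i)$. If the claim failed, there would be an ascent $s$ between $i$ and $j$ with $\pi(s)<\pi(i)<\pi(s+1)$, and then $i\prec s\prec j$. The claim shows that $I(\pi)\supset I(h)$ for a hook $h$ with ascents $i,j$. So Proposition \ref{hook} applies to $Z(h)$.

Suppose that $j=i+1$. By (F1), $D_i=\Ch(X)$, and $D_{i+1}$ is the Chow hypersurface of some $Y\subset\PP(V^*)$, where $\dim X+\dim Y=n-3$. Define $\tau$ by $I(\tau)=\{(i,i+1),(i,i+2),(i+1,i+2)\}$, and put $k=n-i-1$. Then $Z(\tau)$ has codimension $3$. For every flag in $Z(\tau)$ there are $x\in X$ and $\varphi\in Y$ with $x\in E_k$ and $E_{k+1}\subset\ker\varphi$. This requires $\varphi(x)=0$, and for fixed $x,\varphi$ it is a condition of codimension $n$. So all pairs in $X\times Y$ are orthogonal, and $M(D_i)\subset\langle X\rangle\subset\langle Y\rangle^\perp\subset N(D_{i+1})$.
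\end{proof}

\begin{prop}
If $D$ is a generalized flag for $\pi$, then $\dim\sigma_\pi(D)=\ell(\pi)$.
\end{prop}

\begin{proof}
Let $\mathcal Z_j$ be the set of extremal varieties of type $w^j$ whose incidence hypersurfaces are the given $D_i$. The words $w=w^{j-1}$ and $w'=w^j$ differ only at $p=\pi^{-1}(j)$. Let $z_j$ be the number of zeros of $w$ before $p$, so that $\sum z_j=\ell(\pi)$.

\smallskip
{\bf Claim.} For each $Z\in\mathcal Z_{j-1}$ there is $Z'\in\mathcal Z_j$ such that every member of $Z$ is contained in a family of members of $Z'$ of dimension at least $z_j$.
\smallskip

Starting from the point $Gr(0,V)$, the claim produces a family of flags in $\sigma_\pi(D)$ of dimension at least $\ell(\pi)$. With Proposition \ref{det}, this proves the proposition. By semicontinuity, it is enough to prove the claim for a general member of $Z$.

Let $S$ be the set of ascents of $w$ or of $w'$, that is, of ascents $i$ of $\pi$ with $\pi(i)\le j\le\pi(i+1)$. Condition (F2) applies to any two elements of $S$. So the subspaces $N(D_i),M(D_i)$ with $i\in S$ form a partial flag. Refine it to a partial flag $V_\bullet$ in which each step is one-dimensional or of the form $N(D_i)\subset M(D_i)$.

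As in the proof of Theorem A, $Z$ is a product along $V_\bullet$. We will change only the factor, in $V_t/V_{t-1}$ say, which contains the position $p$. Lemma \ref{prod}(3) describes the incidence hypersurfaces of the old and the new product in terms of the factors. Given a general $\Lambda\in Z$, an enlargement of its $t$-th graded piece by one dimension lifts to a family of $\Lambda'\supset\Lambda$ of dimension $\dim V_{t-1}/(\Lambda\cap V_{t-1})$. This is the number of zeros in the earlier factors. Thus it suffices to prove the claim in $V_t/V_{t-1}$.

Conditions (F1) and (F2) pass to this subquotient. Indeed, the varieties $X$ and curves $C$ involved are stable under the transvections which define vertices and spans, so they come from $V_t/V_{t-1}$. The one-dimensional case is trivial. So we may assume that $N(D_i)=0$ and $M(D_i)=V$ for all $i\in S$.

Let $i$ and $i'$ be the least and the greatest element of $S$. If $i<i'$, they are joined by a chain of links. By (F1) and Lemma \ref{chain},
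$$\pi(i)>\pi(i+2)>\cdots>\pi(i'),\qquad\pi(i+1)>\pi(i+3)>\cdots>\pi(i'+1).$$
It follows that $S=\{i,i+2,\dots,i'\}$, and that the ascents of each of $w,w'$ are consecutive elements of $S$. Replace the values of $\pi$ below $j$ by $j-1$ and those above $j$ by $j+1$. The resulting sequence increases only at the positions in $S$, so it is a union of two weakly decreasing subsequences. Hence $w$ cannot have both a $1$ before $p$ and a $0$ after $p$.

If $w$ has no $0$ after $p$, then $I(w')\subset I(w)$. Take $Z'=Z(w')$. By \eqref{rel} it contains all $\Lambda'\supset\Lambda$, and these form a projective space of dimension $z_j$.

If $w$ has no $1$ before $p$, then $I(w)\subset I(w')$. It suffices to find $Z'\in\mathcal Z_j$ with $Z'(w)=Z$. Indeed, $Z$ then consists of the hyperplanes of the members of $Z'$, and the family in the claim has dimension at least $\dim Z'+k-\dim Z=z_j$, where $k$ is the number of ones in $w$. We may assume that $w'$ has an ascent, since otherwise the previous paragraph applies. There are three cases.

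Suppose that $w'$ has one ascent. By (F1) and Lemma \ref{vs}(3), there is a variety $Z'\in\mathcal Z_j$ of kind (E1) or (E2). The word $w$ has at most one ascent, so $Z'(w)=Z$ by the uniqueness in Case 1 of the proof of Theorem A.

Suppose that $w'$ has at least two ascents, and that the $D_i$ are discriminants of a form $q$. By (F1) and Lemma \ref{disc}, $w'=0^a(10)^m1^d$. If $q$ is symplectic, then $n$ and $n-a-1$ are even, so $a$ and $d$ are odd. Let $Z'$ be of kind (E4). Its incidence hypersurfaces are $K$-stable, so they are the $D_i$. Both $Z$ and $Z'(w)$ are $K$-stable of type $w$. They are equal because $w$ begins with $0$.

In the remaining case $w'$ has two ascents, and the pair is linked by a curve $C$ but not by a form. If $w$ also has two ascents, Case 3 of the proof of Theorem A lets us choose $C$ so that $Z=C(w)$. Take $Z'=C(w')$. Then $Z'(w)=C(w)=Z$; when $w$ has fewer ascents, the last equality again follows from uniqueness.
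\end{proof}

\begin{rk}
If $w$ contains neither $010$ nor $101$, every elementary factor in Theorem A is a Schubert variety. This is the Schur rigidity proved in \cite{Ho} and \cite{RT}.
\end{rk}

\begin{rk}
By the proof of Lemma \ref{sat}, the degree of each $D_i(Z)$ divides $r$. A Chow hypersurface of degree one is a Schubert divisor, and the discriminants of a symmetric form have degree two. So the subvarieties of $Gr(k,V)$ homologous to a Schubert variety are exactly the products of points, hyperplane sections and the symplectic loci in (E4).
\end{rk}

\begin{rk}
Our arguments are global and use type $A$. They do not classify local analytic solutions of the Schur differential systems, or extremal cycles in the other Hermitian symmetric spaces.
\end{rk}

\end{document}
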